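\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}(\Omega)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ca}{\mathrm{Cap}}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title[Regular sets and continuous potentials]{Regular compact sets and continuous Monge-Amp\`ere potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
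We show that a finite measure which does not charge pluripolar sets becomes the Monge-Amp\`ere measure of a continuous plurisubharmonic function once it is restricted to a suitable compact set of almost full measure. This holds in strongly pseudoconvex domains and, after normalization, on compact K\"ahler manifolds. We also prove that every compact subset of $\C^n$ becomes locally regular after removing a set of arbitrarily small Monge-Amp\`ere capacity. This extends to pluripotential theory a theorem that Ancona proved for the Laplace operator in 1983.
\end{abstract}

\maketitle

\section*{Introduction}

Describing the range of the complex Monge-Amp\`ere operator $MA$ is one of the oldest questions of pluripotential theory \cite{Bed93}. The answer is known for large classes of unbounded functions: one can solve $MA(u)=\mu$ for every finite measure $\mu$ which is {\it non-pluripolar}, i.e. gives no mass to pluripolar sets \cite{Ceg98,Ceg04,GZ07}. Guedj and Zeriahi \cite{GZ25} have recently introduced high energy classes $\mathcal E_\chi$ in order to get closer to bounded potentials. For {\it continuous} potentials, the main tool is Ko{\l}odziej's criterion \cite{Kol98}, which asks for a quantitative domination of $\mu$ by the capacity. We refer to \cite[Section 2]{DGZ16} for a survey of these questions.

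In the complex plane, two theorems provide continuous objects without any quantitative assumption. The first follows from Lusin's theorem and the Evans-Vasilesco continuity principle: a measure which does not charge polar sets has a continuous potential after discarding an arbitrarily small mass. The second is a deeper result of Ancona \cite{Anc83}: a compact set becomes regular for the Dirichlet problem after discarding a set of arbitrarily small capacity. Both belong to the linear theory. The purpose of this article is to prove them for the complex Monge-Amp\`ere operator in every dimension.

\smallskip

Let $\Omega \Subset \C^n$ be a strongly pseudoconvex domain. Our first result describes the range of $MA$ on continuous plurisubharmonic (psh) functions, up to an arbitrarily small loss of mass.

\begin{theoremA}
Let $\mu$ be a non-pluripolar Radon measure in $\Omega$. There is an increasing sequence of compact sets $K_j \subset \Omega$, with $\mu(\Omega \setminus \bigcup_j K_j)=0$, such that each $K=K_j$ has the following properties.
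\begin{enumerate}
\item For all $\phi \in C(\partial \Omega)$ and $0 \leq g \in C(K)$, the Dirichlet problem
$$
MA(u)=g \one_K \mu, \qquad u_{|\partial \Omega}=\phi,
$$
has a solution $u \in PSH(\Omega) \cap C(\overline \Omega)$.
\item If $\f$ is psh near a point $x \in K$, and $\f \leq 0$ at $\mu$-almost every point of $K$ near $x$, then $\f(x) \leq 0$.
\end{enumerate}
\end{theoremA}

The assumption on $\mu$ is clearly necessary. The theorem follows from Lemma \ref{lem:exhaustion} and Propositions \ref{pro:P} and \ref{pro:QR}. The closest earlier statement combines Cegrell's decomposition theorem \cite{Ceg98} with Ko{\l}odziej's subsolution theorem \cite{Kol95}, and gives bounded solutions. Ko{\l}odziej's criterion cannot give Theorem A, since some non-pluripolar sets carry no measure satisfying it (Example \ref{exa:cantor}). The subsolution theorems of \cite{Ngu20,KN20} require a modulus of continuity, which is not available here.

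As a consequence, every function of a high energy class is a decreasing limit of continuous test functions whose Monge-Amp\`ere measures are restrictions of its own (Corollary \ref{cor:energy}). We also find that the continuity of a potential is equivalent to its stability in the uniform norm (Corollary \ref{cor:stability}). Property (2) yields weighted Bernstein-Markov inequalities (Corollary \ref{cor:BM}).

\smallskip

We then turn from measures to sets. A compact set $K \subset \C^n$ is {\it regular} if its Siciak extremal function $V_K$ is continuous. It is {\it locally regular} if $V_{K \cap B}^*(x)=0$ for all $x \in K$ and all closed balls $B$ centered at $x$; for $K \neq \emptyset$ this is a stronger property (see \cite{Kli91}). Bedford and Taylor \cite{BT82} have shown that the irregular points of a compact set form a pluripolar set. To keep a compact set one has to remove a neighborhood of these points, and this may create new irregular points. We show that this process can be controlled.

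\begin{theoremB}
Every compact set $E \subset \Omega$ contains an increasing sequence of locally regular compact sets $K_j$ such that
$$
\Ca(E \setminus K_j) \longrightarrow 0,
$$
where $\Ca$ is the Monge-Amp\`ere capacity of $\Omega$. In particular a Borel subset of $\C^n$ is non-pluripolar if and only if it contains a regular compact set.
\end{theoremB}

For $n=1$ this is Ancona's theorem. For $n \geq 2$ even the last assertion is, to our knowledge, new.

\smallskip

We finally consider compact K\"ahler manifolds. Here the total mass is prescribed, so the solution does not depend monotonically on the set that is kept, and a different argument is needed.

\begin{theoremC}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ with $\int_X \omega^n=1$, and let $\mu$ be a non-pluripolar probability measure. For every $\e \in (0,1)$ there exist a compact set $K \subset X$ with $\mu(K)>1-\e$ and a continuous $\omega$-psh function $\f$ such that
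$$
(\omega+dd^c \f)^n=\frac{\one_K \mu}{\mu(K)}.
$$
\end{theoremC}

Let us indicate where the difficulty lies. Lusin's theorem makes the potential of $\mu$ continuous on a large compact set $K$, but $\one_K \mu$ has a different potential. When $n=1$ the difference of the two is subharmonic, and one concludes by semi-continuity. This argument disappears when $n \geq 2$. We keep on removing the points at which the discarded mass has a large potential, and we prove that the total mass removed is at most doubled (Lemma \ref{lem:pruning}). For Theorem B we also need an approximate equilibrium measure to which this applies. It is obtained from a non convex variational problem (Lemma \ref{lem:free}).

Our results concern suitable restrictions of a given measure. We do not address Bedford's problem of deciding whether the measure itself has a bounded potential, nor the conjecture of \cite{GZ25} related to it.

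\section{Preliminaries}

In Sections 1 to 4 we write $\Omega=\{\rho<0\} \Subset \C^n$, where $\rho$ is smooth and strictly psh near $\overline \Omega$. All measures are positive, and $\|\mu\|$ denotes the total mass of $\mu$. A property holds {\it quasi-everywhere} (q.e.) if it holds outside a pluripolar set. The standard facts recalled below can be found in \cite{BT82,Kli91,GZ17}.

\subsection{Bedford-Taylor theory}

\subsubsection{Maximum principles}

We set $MA(u)=(dd^c u)^n$. The cone $\T$ of {\it test functions} consists of the bounded psh functions in $\Omega$ which tend to $0$ at the boundary and have finite Monge-Amp\`ere mass. If $\p \in \T$ and $u$ is psh with $\p \leq u \leq 0$, then $u \in \T$.

\begin{theorem}[\cite{BT82}] \label{thm:BT}
Let $u,v$ be bounded psh functions in a bounded open set $D$, with $\liminf_{z \to \partial D}(u-v)(z) \geq 0$. Then
$$
\int_{\{u<v\}} MA(v) \leq \int_{\{u<v\}} MA(u).
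$$
Moreover $v \leq u$ in $D$ if $MA(u) \leq MA(v)$ (comparison principle), or if $v \leq u$ almost everywhere for $MA(u)$ (domination principle).
\end{theorem}

\subsubsection{Sequences}

Assume that psh functions $u_j$ converge in $L^1_{loc}$ to a psh function $u$. Then $\limsup u_j \leq u$, with equality q.e. {\it Hartogs' lemma} states that
$$
\limsup_j \, \max_L (u_j-f) \leq \max_L (u-f)
$$
for every compact set $L$ and every $f \in C(L)$. The next lemma is essentially \cite[Lemma 5.2]{Ceg98}.

\begin{lemma} \label{lem:L1}
If moreover $(u_j)$ is uniformly bounded, then $u_j \to u$ in $L^1(\mu)$ for every finite non-pluripolar measure $\mu$.
\end{lemma}

\begin{proof}
Let $f$ be a weak cluster point of $(u_j)$ in $L^2(\mu)$. By Mazur's lemma there are convex combinations $v_k$ of $(u_j)_{j \geq k}$ which converge to $f$ $\mu$-a.e. They converge to $u$ in $L^1_{loc}$, so $\limsup v_k=u$ q.e. and $f=u$ $\mu$-a.e. Thus $\int (u_j-u) d\mu \to 0$. We conclude since $\int (u_j-u)_+ d\mu \to 0$ by dominated convergence.
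\end{proof}

\subsubsection{Capacity}

For a Borel set $A \subset \Omega$ one sets
$$
\Ca(A)=\sup \left\{ \int_A MA(u) \; ; \; u \in PSH(\Omega), \ -1 \leq u \leq 0 \right\}.
$$
This set function is countably subadditive, inner and outer regular, and vanishes exactly on pluripolar sets. By the Borel-Cantelli argument, a finite non-pluripolar measure is therefore small on sets of small capacity. For $\f \in \T$ and $t>0$ we have
\begin{equation} \label{eq:cap}
\Ca(\f<-t) \leq t^{-n} \|MA(\f)\|
\quad \text{and} \quad
{\rm Vol}(A) \leq C_\Omega \, \Ca(A)^2,
\end{equation}
see \cite[Lemma 1.11]{GZ25} and \cite[Proposition 6.1]{ACKPZ09}.

The {\it relative extremal function} $h_F$ of a compact set $F \subset \Omega$ is the largest psh function $\leq 0$ in $\Omega$ which is $\leq -1$ q.e. on $F$. It belongs to $\T$, it satisfies $h_F \geq -1$, and $MA(h_F)$ is carried by $F$.

\subsection{The Dirichlet problem}

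We say that a measure $\mu$ is {\it dominated} if $\mu \leq MA(\p)$ for some $\p \in \T$. When $\mu$ has compact support it suffices that $\p$ be bounded and psh. Indeed if $C>\sup \p$ and $A$ is large, the test function
\begin{equation} \label{eq:glue}
\max(\p-C,A\rho)
\end{equation}
equals $\p-C$ near the support of $\mu$, and $A \rho$ near $\partial \Omega$.

\begin{theorem} \label{thm:KC}
\text{ }
\begin{enumerate}
\item {\rm \cite{Kol95}} If $\mu$ is dominated and $\phi \in C(\partial \Omega)$, there is a unique bounded psh function $U(\phi,\mu)$ with Monge-Amp\`ere measure $\mu$ which tends to $\phi$ at every boundary point.
\item {\rm \cite[Theorem 6.3]{Ceg98}} A non-pluripolar Radon measure with compact support in $\Omega$ can be written $f MA(\p)$, with $\p \in \T$ and $f \in L^1(MA(\p))$.
\end{enumerate}
\end{theorem}

We set $U(\mu)=U(0,\mu) \in \T$, so that $U(c\mu)=c^{1/n}U(\mu)$. Since $MA(u+v) \geq MA(u)+MA(v)$, the comparison principle gives
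\begin{equation} \label{eq:sub}
U(\phi,\mu) \leq U(\phi,\nu) \leq U(\phi,\mu)-U(\mu-\nu)
\qquad \text{if } \nu \leq \mu.
\end{equation}
If $\mu_j \leq \mu$ and $\|\mu_j\| \to 0$, then $U(\mu_j) \to 0$ in $L^1$ by \eqref{eq:cap}.

\subsection{Energy} \label{sec:energy}

We use the following facts from \cite{Ceg98,Ceg04,ACC12}. The energy
$$
e(w)=\frac{1}{n+1}\int_\Omega (-w) MA(w)
$$
is lower semi-continuous on $\T$ for the $L^1$-topology. For $v,w \in \T$, the derivative of $t \mapsto e((1-t)w+tv)$ at $t=0$ is $\int (w-v) MA(w)$. If $S=\sum_{j=0}^{n-1} (dd^c v)^j \wedge (dd^c w)^{n-1-j}$, the bilinear form
$$
\langle a,b \rangle=-\int_\Omega a \, dd^c b \wedge S
$$
is symmetric and non-negative on the space $\T-\T$, which contains $C_c^\infty(\Omega)$. Note that $\langle a,v-w \rangle=\int a \, (MA(w)-MA(v))$. The Cauchy-Schwarz inequality therefore shows that
\begin{equation} \label{eq:CS}
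\int_\Omega (v-w)(MA(v)-MA(w)) \geq 0 \; \Longrightarrow \; MA(v)=MA(w).
\end{equation}

\section{Pruning compact sets}

In this section we learn how to remove mass from a measure while keeping the potential of the removed part small on the remaining set.

\subsection{Tame measures}

By \eqref{eq:cap}, a dominated measure satisfies the inequality $\mu(\f<-1) \leq C \|MA(\f)\|$ for all $\f \in \T$. We need slightly more.

\begin{defi}
A measure $\mu$ is {\it tame} if it is dominated, has compact support in $\Omega$, and for every $\theta>0$ there is $m>0$ such that
$$
\mu(\f<-1) \leq \theta \|MA(\f)\|
\quad \text{for all } \f \in \T \text{ with } \|MA(\f)\| \leq m.
$$
\end{defi}

If $\mu$ is tame and $\nu \leq C \mu$, then $\nu$ is tame. No rate is required in the definition, and for this reason tame measures are abundant.

\begin{prop} \label{pro:tame}
Let $\mu$ be a non-pluripolar Radon measure and $E \subset \Omega$ a compact set.
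\begin{enumerate}
\item For every $\e>0$ there is a compact set $K \subset E$ such that $\mu(E \setminus K)<\e$ and $\one_K \mu$ is tame.
\item There is a tame measure with the same null sets as $\one_E \mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\one_E \mu=f MA(\p)$ by Theorem \ref{thm:KC}. Shrinking $E$ slightly, we can assume that $f$ is bounded. Thus $\one_E \mu \leq MA(u)$, where $u$ has the form \eqref{eq:glue} and extends as a psh function near $\overline \Omega$. By convolution we obtain smooth psh functions $u_j$ near $\overline \Omega$ which decrease to $u$, with $|u_j| \leq M$. Egorov's theorem provides a compact set $K \subset E$, with $\mu(E \setminus K)$ as small as we wish, on which $u_j \to u$ uniformly.

Fix $0<\delta \leq 1/4$, and choose $w=u_j$ such that $w<u+\delta$ on $K$. Given $\f \in \T$, set $m=\|MA(\f)\|$ and $h=\max(\f,-1)$. Since $u \leq w$,
$$
K \cap \{\f<-1\} \subset \{ w+4\delta h+2\delta<u\} \subset D:=\{\f<-1/2\}.
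$$
Theorem \ref{thm:BT} yields
$$
\mu(K \cap \{\f<-1\}) \leq \int_D MA(w+4\delta h) \leq \int_D MA(w)+4\delta \int_D MA(w+h).
$$
The measure $MA(w)$ has bounded density, while $MA(w+h) \leq (2M+1)^n \Ca$ and $\Ca(D) \leq 2^n m$. By \eqref{eq:cap} the right hand side is at most
$$
C_\delta m^2+4\delta (4M+2)^n m.
$$
As $\delta$ is arbitrary, $\one_K \mu$ is tame.

\smallskip

We now prove (2). Take compact sets $L_k \subset E$ such that $\mu(E \setminus L_k) \to 0$ and $\one_{L_k}\mu$ is tame. Choose $c_k>0$ so small that $\mu_k=c_k \one_{L_k} \mu \leq MA(\p_k)$, with $\p_k$ psh and $-2^{-k} \leq \p_k \leq 0$. The measure $\nu=\sum \mu_k$ has the required null sets, and $\nu \leq MA(\sum \p_k)$. Since $\sum_{k>N} \mu_k \leq 2^{-N} \Ca$, we have
$$
\nu(\f<-1) \leq \sum_{k \leq N} \mu_k(\f<-1)+2^{-N}\|MA(\f)\|
$$
for all $N$. Hence $\nu$ is tame.
\end{proof}

\subsection{The pruning lemma}

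\begin{lemma} \label{lem:pruning}
Let $\mu$ be a tame measure and $\delta>0$. There is $\eta_0>0$ with the following property. Every compact set $L \subset \Omega$ such that $\eta:=\mu(\Omega \setminus L) \leq \eta_0$ contains a compact set $K$ with
$$
\mu(\Omega \setminus K) \leq 2\eta, \qquad \Ca(L \setminus K) \leq 2 \delta^{-n} \eta,
$$
and such that $U(\one_{\Omega \setminus K} \mu) \geq -\delta$ at every point of $K$.
\end{lemma}

\begin{proof}
Applying the definition of tameness to $\f/\delta$, we find $\eta_0>0$ such that
\begin{equation} \label{eq:half}
\mu(\f<-\delta) \leq \tfrac12 \|MA(\f)\|
\quad \text{if } \f \in \T \text{ and } \|MA(\f)\| \leq 2\eta_0.
\end{equation}
Starting from $K_0=L$, we define inductively
$$
\p_k=U(\one_{\Omega \setminus K_k} \mu), \qquad K_{k+1}=L \cap \{\p_k \geq -\delta\}.
$$
These sets are compact because $\p_k$ is upper semi-continuous. Since $K_1 \subset K_0$, the comparison principle shows by induction that $(K_k)$ and $(\p_k)$ are decreasing. If $\mu(\Omega \setminus K_k) \leq 2 \eta$, then \eqref{eq:half} gives
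$$
\mu(\Omega \setminus K_{k+1}) \leq \eta+\mu(\p_k<-\delta) \leq 2\eta.
$$
This bound thus holds for all $k$, hence also for $K=\bigcap K_k$.

The functions $\p_k$ decrease to a psh function $\p \geq U(\mu)$. As $MA$ is continuous along decreasing sequences, $\p=U(\one_{\Omega \setminus K}\mu)$. By construction $K=L \cap \{\p \geq -\delta\}$, and the capacity estimate follows from \eqref{eq:cap}.
\end{proof}

\subsection{Stable and dense properties}

Here $\gamma$ denotes either a Radon measure in $\Omega$ or the capacity $\Ca$.

\begin{defi}
Let $\mathcal P$ be a property of compact subsets of $\Omega$.
\begin{itemize}
\item $\mathcal P$ is {\it $\gamma$-stable} if for each $K$ satisfying $\mathcal P$ there is $\eta>0$ such that all compact sets $K' \subset K$ with $\gamma(K \setminus K')<\eta$ satisfy $\mathcal P$.
\item $\mathcal P$ is {\it $\gamma$-dense} if each compact set $E$ contains, for every $\eta>0$, a compact set $K$ satisfying $\mathcal P$ with $\gamma(E \setminus K)<\eta$.
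\end{itemize}
\end{defi}

The following is a variant of Baire's theorem.

\begin{lemma} \label{lem:exhaustion}
Let $(\mathcal P_i)_{i \geq 1}$ be $\gamma$-stable and $\gamma$-dense properties, and let $(E_j)_{j \geq 1}$ be an increasing sequence of compact subsets of $\Omega$. There is an increasing sequence of compact sets $K_j \subset E_j$, each satisfying every $\mathcal P_i$, such that $\gamma(E_j \setminus K_j) \leq 1/j$.
\end{lemma}

\begin{proof}
Enumerate all pairs of positive integers as $(i_s,j_s)_{s \geq 1}$, and set $K_j^0=E_j$. At step $s$ we choose a compact set $L_s \subset K_{j_s}^{s-1}$ satisfying $\mathcal P_{i_s}$, in such a way that $D_s=K_{j_s}^{s-1} \setminus L_s$ satisfies
$$
\gamma(D_s)<2^{-s} \min(1/j_s,\eta_1,\ldots,\eta_{s-1}).
$$
We let $\eta_s$ be the number given by the stability of $\mathcal P_{i_s}$ at $L_s$. We then set $K_j^s=K_j^{s-1} \cap L_s$ for $j \leq j_s$, and $K_j^s=K_j^{s-1}$ for $j>j_s$. These sets still increase with $j$.

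Put $K_j=\bigcap_s K_j^s$. The set $E_j \setminus K_j$ is covered by the $D_s$ with $j_s \geq j$, so $\gamma(E_j \setminus K_j) \leq 1/j$. The set $L_s \setminus K_{j_s}$ is covered by the $D_{t}$ with $t>s$, so $\gamma(L_s \setminus K_{j_s})<\eta_s$. Hence $K_{j_s}$ satisfies $\mathcal P_{i_s}$.
\end{proof}

\section{Continuous solutions}

In this section we prove the first part of Theorem A and draw some consequences.

\subsection{A continuity principle}

We extend $u=U(\phi,\mu)$ by $\phi$ on $\partial \Omega$. The resulting function is upper semi-continuous on $\overline \Omega$ and continuous at boundary points. Denoting by $u_*$ its lower semi-continuous regularization, we set
$$
\osc(u)=\sup_{\overline \Omega} \, (u-u_*).
$$
Thus $u$ is continuous if and only if $\osc(u)=0$. The next lemma relies on Walsh's translation argument \cite{Wal68}.

\begin{lemma} \label{lem:evans}
Assume that $\mu$ is dominated and carried by a compact set $K \subset \Omega$, and let $u=U(\phi,\mu)$. If $f \leq u \leq f+\delta$ on $K$ for some $f \in C(K)$, then $\osc(u) \leq \delta$.
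\end{lemma}

\begin{proof}
Fix $\delta'>\delta$. We claim that for $r>0$ small enough,
\begin{equation} \label{eq:translate}
u(z+a) \leq u(z)+\delta'
\end{equation}
whenever $|a|<r$, both points lie in $\Omega$, and either $z \in K$ or ${\rm dist}(z,\partial \Omega)<2r$. Otherwise \eqref{eq:translate} fails along sequences $z_k \to z$ and $a_k \to 0$, where either $z \in \partial \Omega$ or all $z_k$ lie in $K$. The first case contradicts the continuity of $u$ at $z$. The second is impossible because
$$
\limsup u(z_k+a_k) \leq u(z) \leq f(z)+\delta \leq \liminf u(z_k)+\delta.
$$

The domination principle in $\Omega \cap (\Omega-a)$ now shows that \eqref{eq:translate} holds for all $z$ in this open set, as soon as $|a|<r$. Therefore $\osc(u) \leq \delta'$.
\end{proof}

\subsection{Reducing the oscillation}

Fix a non-pluripolar Radon measure $\mu$, functions $\phi \in C(\partial \Omega)$ and $0 \leq g \in C(\overline \Omega)$, and $\delta>0$. We say that a compact set $K \subset \Omega$ satisfies $\mathcal P(\phi,g,\delta)$ if $\one_K \mu$ is tame and
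$$
\osc(u_K)<\delta, \quad \text{where } u_K:=U(\phi,g\one_K \mu).
$$

\begin{prop} \label{pro:P}
The property $\mathcal P(\phi,g,\delta)$ is $\mu$-stable and $\mu$-dense.
\end{prop}

\begin{proof}
If $\one_K\mu$ is tame and $K' \subset K$, then \eqref{eq:sub} gives
\begin{equation} \label{eq:sandwich}
u_K \leq u_{K'} \leq u_K-\|g\|_\infty^{1/n} \, U(\one_{K \setminus K'}\mu).
\end{equation}

Assume that $K$ satisfies the property, and fix $\delta'$ with $\osc(u_K)<\delta'<\delta$. The upper semi-continuous function $u_K$ lies strictly below the lower semi-continuous function $(u_K)_*+\delta'$. A partition of unity thus yields $v \in C(\overline \Omega)$ with
$$
v-\delta'<u_K<v \quad \text{on } \overline \Omega.
$$
Let $K_j \subset K$ be compact sets with $\mu(K \setminus K_j) \to 0$. By \eqref{eq:sandwich} we have $u_{K_j} \geq u_K$ and $u_{K_j} \to u_K$ in $L^1$. In a fixed neighborhood of $\partial \Omega$ we have $u_{K_j} \leq U(\phi,0)<v$. On the rest of $\Omega$, Hartogs' lemma gives $u_{K_j}<v$ for large $j$. Hence $\osc(u_{K_j}) \leq \delta'$ for large $j$, which proves stability.

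\smallskip

Let now $E$ be a compact set. By Proposition \ref{pro:tame} we can assume that $\one_E \mu$ is tame. Fix $\delta_1>0$ with $\|g\|_\infty^{1/n} \delta_1<\delta$. By Lusin's theorem there is a compact set $L \subset E$, with $\mu(E \setminus L)$ arbitrarily small, such that the restriction of $u_E$ to $L$ is continuous. Lemma \ref{lem:pruning}, applied to $\one_E \mu$ and $\delta_1$, provides a compact set $K \subset L$ such that $\mu(E \setminus K) \leq 2 \mu(E \setminus L)$ and $U(\one_{E \setminus K}\mu) \geq -\delta_1$ on $K$. By \eqref{eq:sandwich},
$$
u_E \leq u_K \leq u_E+\|g\|_\infty^{1/n}\delta_1 \quad \text{on } K.
$$
Lemma \ref{lem:evans} gives $\osc(u_K)<\delta$, which proves density.
\end{proof}

\begin{proof}[Proof of Theorem A (1)]
Let $(E_j)$ be a compact exhaustion of $\Omega$. We apply Lemma \ref{lem:exhaustion} to the properties $\mathcal P(\phi,g,1/k)$, where $k \geq 1$ and $(\phi,g)$ ranges over a countable set of data which is dense for the uniform norm. The resulting sets satisfy $\mu(\Omega \setminus \bigcup K_j)=0$, and for $K=K_j$ the solutions associated with these data are continuous. The comparison principle gives
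$$
\|U(\phi,g\one_K\mu)-U(\phi',g'\one_K\mu)\|_\infty \leq \|\phi-\phi'\|_\infty+\|g-g'\|_\infty^{1/n} \|U(\one_K\mu)\|_\infty,
$$
so the solution is continuous for all $\phi$ and $g$. Finally, every non-negative continuous function on $K$ extends to such a function on $\overline \Omega$.
\end{proof}

\subsection{Consequences}

Let $\chi:\R^- \to \R^-$ be a concave increasing weight with $\chi(0)=0$ and $\chi'(0)=1$. For $\f$ in Cegrell's class $\mathcal E^1(\Omega)$, Guedj and Zeriahi consider
$$
E_\chi(\f)=\inf \left\{ \lambda>0 \; ; \; \int_\Omega -\chi(\f/\lambda) MA(\f) \leq 1 \right\}.
$$
The class $\mathcal E_\chi(\Omega)$ is the set where this energy is finite. The approximants of \cite[Theorem 2.5]{GZ25} can now be chosen continuous.

\begin{cor} \label{cor:energy}
Every $\f \in \mathcal E^1(\Omega)$ is the decreasing limit of functions $\f_j \in \T \cap C(\overline \Omega)$ such that $MA(\f_j)=\one_{K_j} MA(\f)$, for an increasing sequence of compact sets $K_j$. For every weight $\chi$, the energies $E_\chi(\f_j)$ increase to $E_\chi(\f)$.
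\end{cor}

\begin{proof}
Apply Theorem A (1) to $\mu=MA(\f)$, and set $\f_j=U(\one_{K_j}\mu)$. By the comparison principle in $\mathcal E^1(\Omega)$ \cite{Ceg98}, these functions decrease and stay above $\f$. Their limit has Monge-Amp\`ere measure $\mu$, hence equals $\f$. The last assertion follows from the monotone convergence theorem.
\end{proof}

We can also recognize continuous potentials by a condition which does not involve the topology of $\Omega$.

\begin{cor} \label{cor:stability}
Let $\mu$ be a dominated measure. Then $U(\mu)$ is continuous if and only if
$$
\|U(\one_A \mu)-U(\mu)\|_\infty \longrightarrow 0 \quad \text{as } \mu(\Omega \setminus A) \to 0.
$$
\end{cor}

\begin{proof}
If the condition holds, then $U(\mu)$ is the uniform limit of the continuous functions $U(\one_{K_j}\mu)$. Conversely, \eqref{eq:sub} shows that $U(\mu) \leq U(\one_A \mu) \leq 0$ and that $U(\one_A \mu) \to U(\mu)$ in $L^1$. When $U(\mu)$ is continuous, the convergence is uniform by Hartogs' lemma.
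\end{proof}

\begin{exa} \label{exa:cantor}
In the form given in \cite[Section 5]{BGZ09}, Ko{\l}odziej's criterion requires that
$$
\mu(A) \leq \Ca(A) \, \theta(-\log \Ca(A))^n
$$
on sets of small capacity, with $\theta$ decreasing and integrable at $+\infty$. In particular $\theta(t)=o(1/t)$.

Let $C \subset [0,1]$ be the Cantor set whose $k$-th generation consists, for large $k$, of $2^k$ intervals of length $\ell_k=\exp(-2^k k^{-3/2})$. It is not polar since $\sum 2^{-k} |\log \ell_k|<+\infty$. Hence $E=C \times \overline{\mathbb D}^{n-1}$ is not pluripolar. In a large ball $\Omega$, the set $E$ is covered by $2^k$ polydiscs of capacity $O(1/|\log \ell_k|)=O(2^{-k}k^{3/2})$. A measure satisfying the criterion therefore has $\mu(E)=o(k^{3/2-n})$, so that $\mu(E)=0$ if $n \geq 2$. Theorem A nevertheless applies to every non-pluripolar measure carried by $E$.
\end{exa}

\section{Regular compact subsets}

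In this section we prove Theorem B and the second part of Theorem A.

\subsection{The extremal function of a measure}

Let $\mu$ be a non-pluripolar Radon measure with compact support in $\Omega$. In the spirit of \cite{BBW11,GLZ19} we set
$$
h_\mu=\sup \{ \f \in PSH(\Omega) \; ; \; \f \leq 0, \text{ and } \f \leq -1 \ \mu\text{-a.e.} \}.
$$
Since negligible sets are pluripolar, Choquet's lemma shows that $h_\mu^*$ belongs to the family above. Thus $h_\mu$ is psh. It lies above $\max(-1,A\rho)$ for large $A$, so $h_\mu \in \T$ and $h_\mu=-1$ $\mu$-a.e. It only depends on the null sets of $\mu$. For a compact set $F$ we have
\begin{equation} \label{eq:hF}
h_F \leq h_{\one_F \mu}, \quad \text{with equality if } \mu=MA(h_F).
\end{equation}
The inequality follows from the definition, and the equality from the domination principle.

\begin{lemma} \label{lem:hstable}
Assume that $h_\mu<c$ on a compact set $F$. There is $\eta>0$ such that $h_{\one_A \mu}<c$ on $F$ whenever $\mu(\Omega \setminus A)<\eta$.
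\end{lemma}

\begin{proof}
Assume $\mu(\Omega \setminus A_j) \to 0$, and let $h$ be a cluster point of the functions $h_{\one_{A_j}\mu}$ in $L^1$. Lemma \ref{lem:L1} shows that $h=-1$ $\mu$-a.e., hence $h \leq h_\mu$. The conclusion follows from Hartogs' lemma.
\end{proof}

\subsection{A free boundary problem}

The measure $MA(h_\mu)$ need not be tame, even if $\mu$ is. We now construct a substitute for $h_\mu$ whose Monge-Amp\`ere measure is tame, and is carried by the set where the function is close to $-1$. We use the variational approach of \cite{BBGZ13,ACC12}, with a functional of Alt-Caffarelli type \cite{AC81}.

\begin{lemma} \label{lem:free}
Let $\mu$ be a tame measure, $L \subset \{h_\mu=-1\}$ a compact set, and $0<\delta<1$. There exist $w \in \T$ and $N>0$ such that
$$
w \geq -1 \text{ in } \Omega, \qquad w<-1+\delta \text{ on } L, \qquad
MA(w) \leq N \one_{\{w<-1+\delta\}} \mu.
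$$
\end{lemma}

\begin{proof}
Fix a smooth non-decreasing function $G:\R \to [0,1]$ which vanishes exactly on $(-\infty,-1]$ and equals $1$ on $[-1+\delta,+\infty)$. For $k \geq 1$ we consider
$$
J_k(w)=e(w)+k \int_\Omega G(w) \, d\mu
$$
on the set $\mathcal C_k$ of psh functions $w$ such that $h_\mu+U(k\|G'\|_\infty \mu) \leq w \leq 0$. This is a convex subset of $\T$, compact for the $L^1$-topology. The functional $J_k$ is lower semi-continuous by Section \ref{sec:energy} and Lemma \ref{lem:L1}, so it has a minimizer $w_k \in \mathcal C_k$.

The function $v=U(kG'(w_k)\mu)$ belongs to $\mathcal C_k$. Differentiating $J_k$ at $w_k$ along the segment $[w_k,v]$, we obtain
\begin{align*}
0 &\leq \int (w_k-v) MA(w_k)+k\int (v-w_k) G'(w_k) \, d\mu \\
&= \int (v-w_k)(MA(v)-MA(w_k)).
\end{align*}
It follows from \eqref{eq:CS} that
$$
MA(w_k)=kG'(w_k) \mu.
$$
This measure is carried by $\{-1<w_k<-1+\delta\}$. In particular $w_k \geq -1$, by the domination principle.

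It remains to obtain the bound on $L$. Since $h_\mu \in \mathcal C_k$, we have
$$
k \int G(w_k) \, d\mu \leq J_k(h_\mu)=e(h_\mu).
$$
A subsequence of $(w_k)$ converges in $L^1$, hence in $L^1(\mu)$, to a psh function $w_\infty \leq 0$. Thus $\int G(w_\infty) d\mu=0$, which means that $w_\infty \leq -1$ $\mu$-a.e. We infer $w_\infty \leq h_\mu$, so that $w_\infty \leq -1$ on $L$. By Hartogs' lemma, $w_k<-1+\delta$ on $L$ for some $k$.
\end{proof}

\begin{prop} \label{pro:key}
Let $\mu$ be a non-pluripolar Radon measure carried by a compact set $F \subset \Omega$, and let $L \subset F \cap \{h_\mu=-1\}$ be compact. For all $\delta,\e \in (0,1)$ there is a compact set $K \subset F$ such that
$$
\Ca(L \setminus K)<\e \quad \text{and} \quad h_{\one_K \mu}<-1+2\delta \ \text{ on } K.
$$
\end{prop}

\begin{proof}
The statement only involves the null sets of $\mu$, so we can assume that $\mu$ is tame by Proposition \ref{pro:tame}. Let $w$ be given by Lemma \ref{lem:free}. The measure $\nu=MA(w)$ is tame and is carried by $F \cap \{w<-1+\delta\}$. By inner regularity we can find a compact set $L'$ such that
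$$
L \subset L' \subset F \cap \{w<-1+\delta\}
$$
and $\nu(\Omega \setminus L')$ is arbitrarily small. Lemma \ref{lem:pruning}, applied to $\nu$, then yields a compact set $K \subset L'$ with $\Ca(L' \setminus K)<\e$ and $U(\one_{\Omega \setminus K}\nu) \geq -\delta$ on $K$.

We have $U(\one_K \nu) \geq w \geq -1$, while $h_{\one_K \mu}=-1$ almost everywhere for $\one_K \nu$. The domination principle and \eqref{eq:sub} give
$$
h_{\one_K \mu} \leq U(\one_K \nu) \leq w-U(\one_{\Omega \setminus K}\nu) \quad \text{in } \Omega.
$$
The right hand side is less than $-1+2\delta$ at every point of $K$.
\end{proof}

\subsection{Local regularity}

Fix a non-pluripolar Radon measure $\mu$, a closed ball $B \subset \Omega$, and $0<\delta<1$. We consider two properties of a compact set $K$:
\begin{align*}
\mathcal Q(B,\delta) &: \quad h_{\one_{K \cap B}\mu}<-1+2\delta \ \text{ on } K \cap B; \\
\mathcal R(B,\delta) &: \quad h_{K \cap B}<-1+2\delta \ \text{ on } K \cap B.
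\end{align*}

\begin{prop} \label{pro:QR}
The property $\mathcal Q(B,\delta)$ is $\mu$-stable and $\mu$-dense. The property $\mathcal R(B,\delta)$ is $\Ca$-stable and $\Ca$-dense.
\end{prop}

\begin{proof}
The stability of $\mathcal Q(B,\delta)$ follows from Lemma \ref{lem:hstable}. Assume that $K$ satisfies $\mathcal R(B,\delta)$, and set $F=K \cap B$ and $\nu=MA(h_F)$. Then $\nu \leq \Ca$ and $h_\nu=h_F$. If $K' \subset K$ is compact and $\Ca(K \setminus K')$ is small, then \eqref{eq:hF} and Lemma \ref{lem:hstable} give
$$
h_{K' \cap B} \leq h_{\one_{K' \cap B}\nu}<-1+2\delta \quad \text{on } F.
$$
Hence $\mathcal R(B,\delta)$ is stable.

\smallskip

We prove both density statements together. Let $E$ be a compact set and $F=E \cap B$. In the first case we take $\gamma=\mu$ and $\nu=\one_F \mu$. In the second we take $\gamma=\Ca$ and $\nu=MA(h_F)$. In both cases $\gamma(F \cap \{h_\nu>-1\})=0$, so there is a compact set $L \subset F \cap \{h_\nu=-1\}$ with $\gamma(F \setminus L)$ arbitrarily small. Moreover $\gamma$ is small on subsets of $F$ of small capacity. Proposition \ref{pro:key} thus provides a compact set $F' \subset F$, with $\gamma(F \setminus F')$ arbitrarily small, such that
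$$
h_{F'} \leq h_{\one_{F'}\nu}<-1+2\delta \quad \text{on } F'.
$$
Choose an open set $O \supset F \setminus F'$ with $\gamma(O)$ small. The compact set $K=F' \cup (E \setminus O)$ satisfies $K \cap B=F'$ and $E \setminus K \subset O$, as required.
\end{proof}

\begin{proof}[Proof of Theorem A (2)]
In the proof of (1), we add to our countable list the properties $\mathcal Q(B,1/k)$, for all $k \geq 2$ and all closed balls $B \subset \Omega$ with rational center and radius. For $K=K_j$ we then have $h_{\one_{K \cap B}\mu}=-1$ on $K \cap B$, for each such ball.

Fix $x \in K$, and let $\f$ be psh near $\overline B(x,2r) \subset \Omega$, with $\f \leq 0$ $\mu$-a.e. on $K \cap B(x,2r)$. Set $q(z)=|z-x|^2-r^2$. For $A$ large, the function $\tilde \f$ equal to $\max(\f,0,Aq)$ in $B(x,2r)$ and to $Aq$ elsewhere is psh in $\C^n$. It coincides with $\max(\f,0)$ on $B(x,r)$. Take a rational ball $B$ with $x \in B \subset B(x,r)$, and $c>0$ such that $c \tilde \f \leq 1$ in $\Omega$. By definition $c\tilde \f-1 \leq h_{\one_{K \cap B}\mu}$. Evaluating at $x$ gives $\f(x) \leq 0$.
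\end{proof}

\begin{proof}[Proof of Theorem B]
We apply Lemma \ref{lem:exhaustion} to the properties $\mathcal R(B,1/k)$, with $\gamma=\Ca$ and $E_j=E$. For $K=K_j$ we obtain $h_{K \cap B}=-1$ on $K \cap B$, for every rational closed ball $B \subset \Omega$. As in the previous proof, a function which is psh near $x \in K$, and is $\leq 0$ q.e. on $K$ near $x$, is then $\leq 0$ at $x$.

Let $B'$ be a closed ball centered at $x$. Applying this to the constant $1$, we see that $K \cap B'$ is not pluripolar. The function $V_{K \cap B'}^*$ is therefore psh and vanishes q.e. on $K \cap B'$, so it vanishes at $x$. Hence $K$ is locally regular.

Finally, a non-pluripolar Borel set contains a non-pluripolar compact set $E$. Taking for $\Omega$ a large ball, we get sets $K_j$ which are non-empty for large $j$, hence regular. Conversely a regular compact set is not pluripolar.
\end{proof}

The link between property (2) of Theorem A and polynomial inequalities is well known (see \cite{BBW11}). We include the short argument.

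\begin{cor} \label{cor:BM}
Let $K \neq \emptyset$ be one of the sets of Theorem A. Fix $Q \in C(K)$ and $\e>0$. For all large $k$ and all polynomials $p$ of degree at most $k$,
$$
\max_K |p| e^{-kQ} \leq e^{k\e} \left( \int_K |p|^2 e^{-2kQ} d\mu \right)^{1/2}.
$$
\end{cor}

\begin{proof}
Otherwise we find, for infinitely many $k$, functions $\f_k=k^{-1}\log|p_k|$ with $\deg p_k \leq k$,
$$
\max_K (\f_k-Q)=0 \quad \text{and} \quad \mu(K \cap \{\f_k>Q-\e/2\}) \leq e^{-k\e}.
$$
Since $K$ is not pluripolar, a subsequence converges in $L^1_{loc}(\C^n)$ to a psh function $\f$. Lemma \ref{lem:L1}, applied to truncations, shows that $\f \leq Q-\e/2$ $\mu$-a.e. on $K$. By Theorem A (2) and the continuity of $Q$, this holds everywhere on $K$. This contradicts Hartogs' lemma.
\end{proof}

\section{Compact K\"ahler manifolds}

In this section we prove Theorem C. The monotone iteration of Lemma \ref{lem:pruning} is replaced by a fixed point argument.

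\subsection{The setting}

We now write $MA(\f)$ for the non-pluripolar product $(\omega+dd^c \f)^n$, and $\mathcal E(X,\omega)$ for the class of $\omega$-psh functions for which it has mass $1$. The set
$$
\mathcal C=\left\{ \f \in PSH(X,\omega) \; ; \; \int_X \f \, \omega^n=0 \right\}
$$
is convex and compact in $L^1$. We shall use the following results.

\begin{theorem} \label{thm:compact}
\text{ }
\begin{enumerate}
\item {\rm \cite{GZ07,Din09}} Every non-pluripolar probability measure equals $MA(\f)$ for a unique $\f \in \mathcal C \cap \mathcal E(X,\omega)$.
\item {\rm \cite{GZ07,GZ17}} If $u,v \in \mathcal E(X,\omega)$, then $\int_{\{u<v\}} MA(v) \leq \int_{\{u<v\}} MA(u)$. If moreover $v \leq u$ almost everywhere for $MA(u)$, then $v \leq u$.
\item {\rm \cite{CK06,DH12}} Let $\nu_j$ be probability measures converging weakly to $\nu$. If $\nu_j \leq C \, MA(u)$ for a fixed constant $C$ and a fixed bounded $\omega$-psh function $u$, then the corresponding solutions in {\rm (1)} converge in $L^1$ to the solution for $\nu$.
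\end{enumerate}
\end{theorem}

Write the measure of Theorem C as $MA(u)$, with $u \in \mathcal E(X,\omega)$. Its restriction to $\{u>-t\}$ is at most $MA(\max(u,-t))$. Restricting it to a compact set of almost full measure and normalizing, we can thus assume that $\mu \leq C \, MA(u')$ with $u'$ bounded.

For a Borel function $g:X \to [0,1]$ with $\int g \, d\mu>0$, we let $S(g) \in \mathcal C \cap \mathcal E(X,\omega)$ be the solution of
$$
MA(S(g))=\frac{g \mu}{\int g \, d\mu}.
$$
By Theorem \ref{thm:compact}, $S(g_j) \to S(g)$ in $L^1$ when $g_j \to g$ for the weak-$*$ topology of $L^\infty(\mu)$. Lemma \ref{lem:L1}, applied locally to truncations, shows that $L^1$-convergence of $\omega$-psh functions implies convergence in $\mu$-measure.

We fix a continuous function $\beta:\R \cup \{+\infty\} \to [0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,+\infty]$.

\subsection{A cutoff which forces continuity}

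\begin{lemma} \label{lem:cutoff}
For every $\e>0$ there is a continuous map $\f \in \mathcal C \mapsto f_\f^\e \in L^1(\mu)$, with
$$
0 \leq f_\f^\e \leq 1 \quad \text{and} \quad \int (1-f_\f^\e) \, d\mu \leq \e,
$$
which has the following property. If $\f \in \mathcal C \cap \mathcal E(X,\omega)$ and $MA(\f)$ is absolutely continuous with respect to $f_\f^\e \mu$, then $\f$ is continuous.
\end{lemma}

\begin{proof}
Fix $k \geq 1$. By compactness of $\mathcal C$ and convergence in $\mu$-measure, there is $r_k>0$ such that
$$
\mu(v-\f>2^{-k}) \leq 2^{-k}\e
$$
for all $\f \in \mathcal C$ and all $\omega$-psh functions $v$ with $\|v-\f\|_{L^1}<r_k$. For a smooth $\omega$-psh function $v$, the set
$$
\{ \f \in \mathcal C \; ; \; \f<v \text{ on } X \text{ and } \|v-\f\|_{L^1}<r_k \}
$$
is open in $\mathcal C$ by Hartogs' lemma. These sets cover $\mathcal C$ by Demailly's regularization theorem \cite{Dem92}. Choose a finite subcover, given by functions $v_i$, and a subordinate partition of unity $(\theta_i)$ on $\mathcal C$. The function $R_k \f=\sum_i \theta_i(\f) v_i$ is smooth and $\omega$-psh, and depends continuously on $\f$ for the uniform norm. It satisfies $\f \leq R_k \f$ and $\|R_k\f-\f\|_{L^1}<r_k$. We set
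$$
f_\f^\e=\inf_{k \geq 1} \beta \left( 2^k(R_k\f-\f) \right).
$$

The $k$-th term depends continuously on $\f$ in $L^1(\mu)$, and equals $1$ outside a set of measure at most $2^{-k}\e$. This proves the integral bound and the continuity of $\f \mapsto f_\f^\e$. If $\f$ is as in the statement, then $\f \geq R_k\f-2^{1-k}$ almost everywhere for $MA(\f)$, hence everywhere by Theorem \ref{thm:compact}. Thus $R_k \f$ converges uniformly to $\f$.
\end{proof}

\subsection{From densities to sets}

The next lemma replaces a density by one which is closer to a characteristic function, with a small uniform change of the potential.

\begin{lemma} \label{lem:purify}
Assume that $S(g)$ is continuous, and fix $\delta>0$. There exist a compact set $K \subset \{g>0\}$ and a Borel function $0 \leq g' \leq \one_K$ such that $S(g')$ is continuous and
$$
\|S(g')-S(g)\|_\infty \leq 3\delta, \quad
\int (\one_K-g') \, d\mu \leq \delta, \quad
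\int g' d\mu \geq \int g \, d\mu-\delta.
$$
\end{lemma}

\begin{proof}
There are compact sets $L_j \subset \{g>0\}$ such that $\one_{L_j} \to g$ for the weak-$*$ topology. Indeed, partition $X$ into finitely many Borel sets $Q$ of diameter at most $1/j$. Since $\mu$ has no atoms, $Q \cap \{g>0\}$ contains a set of measure $\int_Q g \, d\mu$. It suffices to approximate the union of these sets from inside.

Set $\p=S(g)$ and $\nu=MA(\p)$. For $\f \in \mathcal C$, let $t(\f)$ be the unique real number such that
$$
\int_X \arctan(\f+t(\f)-\p) \, d\nu=0.
$$
It depends continuously on $\f$. Moreover $t(\p)=0$ and $\nu(\f+t(\f) \geq \p)>0$. The function
$$
b_\f=\beta \left( \frac{\p-\f-t(\f)}{\delta} \right)
$$
thus depends continuously on $\f$ in $L^1(\mu)$, and $\int b_\f g \, d\mu>0$. As $\mathcal C$ is compact, the integrals $\int \one_{L_j} b_\f f_\f^{1/j} d\mu$ converge to $\int b_\f g \, d\mu$ uniformly in $\f$. For large $j$ they are bounded below by a positive constant, and
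$$
\f \longmapsto S \left( \one_{L_j} b_\f f_\f^{1/j} \right)
$$
is a continuous self-map of $\mathcal C$. Schauder's theorem provides a fixed point
$$
\f_j=S(g_j), \qquad g_j=\one_{L_j} b_{\f_j} f_{\f_j}^{1/j}.
$$
The function $\f_j$ is continuous by Lemma \ref{lem:cutoff}. The inequality
\begin{equation} \label{eq:lower}
\f_j+t(\f_j) \geq \p-2\delta
\end{equation}
holds almost everywhere for $MA(\f_j)$, hence everywhere.

Along a subsequence, $\f_j$ converges to some $\f \in \mathcal C$. Then $g_j \to b_\f g$ for the weak-$*$ topology, so $\f=S(b_\f g)$. In other words
$$
MA(\f)=c \, b_\f \nu, \qquad c^{-1}=\int b_\f \, d\nu \leq 1.
$$
On the set $D=\{\p-\delta<\f+t(\f)\}$ we have $b_\f=1$. Theorem \ref{thm:compact} gives $c \, \nu(D) \leq \nu(D)$, and $\nu(D)>0$. Hence $c=1$, so that $b_\f=1$ $\nu$-a.e. and $\f=\p$.

It follows that $t(\f_j) \to 0$, and that both $\int g_j d\mu$ and $\mu(L_j)$ tend to $\int g \, d\mu$. Since $\p$ is continuous, Hartogs' lemma and \eqref{eq:lower} give $\limsup \|\f_j-\p\|_\infty \leq 2\delta$. We can therefore take $K=L_j$ and $g'=g_j$, for $j$ large.
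\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $0<\e<1/2$. By Schauder's theorem the map $\f \mapsto S(f_\f^\e)$ has a fixed point $\f$. Set $g_0=f_\f^\e$. Lemma \ref{lem:cutoff} shows that $S(g_0)$ is continuous and that $\int g_0 \, d\mu \geq 1-\e$.

For $k \geq 1$ we apply Lemma \ref{lem:purify} to $g_{k-1}$ with $\delta=2^{-k}\e$. This gives a compact set $K_k$ and a function $g_k \leq \one_{K_k}$. Since $K_{k+1} \subset \{g_k>0\} \subset K_k$, these sets decrease to a compact set $K$, and $g_k \to \one_K$ in $L^1(\mu)$. In particular $\mu(K) \geq 1-2\e$. The continuous functions $S(g_k)$ converge uniformly, and their limit is $S(\one_K)$. As $\e$ is arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{ACKPZ09}

\bibitem[ACC12]{ACC12} P.~\AA hag, U.~Cegrell, R.~Czy\.z, {\it On Dirichlet's principle and problem}. Math. Scand. 110 (2012), 235--250.

\bibitem[ACKPZ09]{ACKPZ09} P.~\AA hag, U.~Cegrell, S.~Ko{\l}odziej, H.H.~Pham, A.~Zeriahi, {\it Partial pluricomplex energy and integrability exponents of plurisubharmonic functions}. Adv. Math. 222 (2009), 2036--2058.

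\bibitem[AC81]{AC81} H.W.~Alt, L.A.~Caffarelli, {\it Existence and regularity for a minimum problem with free boundary}. J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[Anc83]{Anc83} A.~Ancona, {\it D\'emonstration d'une conjecture sur la capacit\'e et l'effilement}. C. R. Acad. Sci. Paris S\'er. I Math. 297 (1983), 393--395.

\bibitem[Bed93]{Bed93} E.~Bedford, {\it Survey of pluri-potential theory}. Several complex variables (Stockholm, 1987/1988), Math. Notes 38, Princeton Univ. Press (1993), 48--97.

\bibitem[BT82]{BT82} E.~Bedford, B.A.~Taylor, {\it A new capacity for plurisubharmonic functions}. Acta Math. 149 (1982), 1--40.

\bibitem[BGZ09]{BGZ09} S.~Benelkourchi, V.~Guedj, A.~Zeriahi, {\it Plurisubharmonic functions with weak singularities}. Complex analysis and digital geometry, Uppsala Univ. (2009), 57--74.

\bibitem[BBGZ13]{BBGZ13} R.~Berman, S.~Boucksom, V.~Guedj, A.~Zeriahi, {\it A variational approach to complex Monge-Amp\`ere equations}. Publ. Math. IH\'ES 117 (2013), 179--245.

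\bibitem[BBW11]{BBW11} R.~Berman, S.~Boucksom, D.~Witt Nystr\"om, {\it Fekete points and convergence towards equilibrium measures on complex manifolds}. Acta Math. 207 (2011), 1--27.

\bibitem[Ceg98]{Ceg98} U.~Cegrell, {\it Pluricomplex energy}. Acta Math. 180 (1998), 187--217.

\bibitem[Ceg04]{Ceg04} U.~Cegrell, {\it The general definition of the complex Monge-Amp\`ere operator}. Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem[CK06]{CK06} U.~Cegrell, S.~Ko{\l}odziej, {\it The equation of complex Monge-Amp\`ere type and stability of solutions}. Math. Ann. 334 (2006), 713--729.

\bibitem[Dem92]{Dem92} J.-P.~Demailly, {\it Regularization of closed positive currents and intersection theory}. J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[Din09]{Din09} S.~Dinew, {\it Uniqueness in $\mathcal E(X,\omega)$}. J. Funct. Anal. 256 (2009), 2113--2122.

\bibitem[DGZ16]{DGZ16} S.~Dinew, V.~Guedj, A.~Zeriahi, {\it Open problems in pluripotential theory}. Complex Var. Elliptic Equ. 61 (2016), 902--930.

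\bibitem[DH12]{DH12} S.~Dinew, P.H.~Hiep, {\it Convergence in capacity on compact K\"ahler manifolds}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 903--919.

\bibitem[GLZ19]{GLZ19} V.~Guedj, C.H.~Lu, A.~Zeriahi, {\it Plurisubharmonic envelopes and supersolutions}. J. Differential Geom. 113 (2019), 273--313.

\bibitem[GZ07]{GZ07} V.~Guedj, A.~Zeriahi, {\it The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}. J. Funct. Anal. 250 (2007), 442--482.

\bibitem[GZ17]{GZ17} V.~Guedj, A.~Zeriahi, {\it Degenerate complex Monge-Amp\`ere equations}. EMS Tracts in Mathematics 26 (2017).

\bibitem[GZ25]{GZ25} V.~Guedj, A.~Zeriahi, {\it High energy plurisubharmonic classes}. Preprint, arXiv (October 2025).

\bibitem[Kli91]{Kli91} M.~Klimek, {\it Pluripotential theory}. London Math. Soc. Monographs 6, Oxford Univ. Press (1991).

\bibitem[Kol95]{Kol95} S.~Ko{\l}odziej, {\it The range of the complex Monge-Amp\`ere operator II}. Indiana Univ. Math. J. 44 (1995), 765--782.

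\bibitem[Kol98]{Kol98} S.~Ko{\l}odziej, {\it The complex Monge-Amp\`ere equation}. Acta Math. 180 (1998), 69--117.

\bibitem[KN20]{KN20} S.~Ko{\l}odziej, N.C.~Nguyen, {\it A remark on the continuous subsolution problem for the complex Monge-Amp\`ere equation}. Acta Math. Vietnam. 45 (2020), 83--91.

\bibitem[Ngu20]{Ngu20} N.C.~Nguyen, {\it On the H\"older continuous subsolution problem for the complex Monge-Amp\`ere equation, II}. Anal. PDE 13 (2020), 435--453.

\bibitem[Wal68]{Wal68} J.B.~Walsh, {\it Continuity of envelopes of plurisubharmonic functions}. J. Math. Mech. 18 (1968), 143--148.

\end{thebibliography}

\end{document}
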